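\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\prt}{\partial}
\newcommand{\head}[1]{\bigskip\noindent{\large\bf #1}\medskip}
\newcommand{\run}[1]{\medskip\noindent{\it #1.}\ }

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Partial Differential Equations}/{\it \'Equations aux d\'eriv\'ees partielles}}

\bigskip
\noindent{\LARGE\bf The exact threshold between diffusion and absorption in parabolic problems}

\bigskip\hrule\medskip

\begin{quotation}{\footnotesize
{\bf Abstract.} Let $u_\infty$ be the limit of the solutions $u_k$ of $\prt_tu-\Delta u^m+h(t)u^q=0$ with data $k\delta_0$, where $m\ge1$, $q>1$ and $h\ge0$. We give a necessary and sufficient condition for $u_\infty$ to be singular at $(0,0)$ only; when it fails, $u_\infty$ is the maximal solution. No monotonicity of $h$ is required. For $m=1$ and $h=e^{-\omega(t)/t}$, the Dini condition $\int_0^1\sqrt{\omega(t)}\,t^{-1}dt<\infty$ of Shishkov and V\'eron is necessary under their hypotheses, but an example shows that it is not necessary in general. For $m>1$ we find the optimal exponent in their condition. Exponential absorption is also covered.}
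\end{quotation}

{\large\bf Le seuil exact entre diffusion et absorption dans des probl\`emes paraboliques}

\begin{quotation}{\footnotesize
{\bf R\'esum\'e.} Soit $u_\infty$ la limite des solutions de $\prt_tu-\Delta u^m+h(t)u^q=0$ de donn\'ee $k\delta_0$. Nous caract\'erisons les fonctions $h$ pour lesquelles $u_\infty$ n'est singuli\`ere qu'en $(0,0)$. Pour $m=1$, la condition de Dini de Shishkov et V\'eron est n\'ecessaire sous leurs hypoth\`eses, mais pas en g\'en\'eral. Pour $m>1$, nous obtenons l'exposant optimal.}
\end{quotation}

\hrule

\head{Version fran\c caise abr\'eg\'ee}

Posons $H(t)=\int_0^th(s)\,ds$. Supposons $m=1$ et $\int_0^1h(t)t^{-\lambda}dt<\infty$ pour un $\lambda>N(q-1)/2$. L'explosion initiale de $u_\infty$ est alors ponctuelle si
$$\int_0^1\sqrt{t^{-1}\ln(e+1/H(t))}\,dt<\infty,$$
et compl\`ete sinon. Lorsque $q\ge1+2/N$, la seule existence des solutions fondamentales ne suffit pas \`a assurer cette \'equivalence (Th\'eor\`eme 1). Les Th\'eor\`emes 2 et 3 concernent l'absorption exponentielle et les milieux poreux. Pour une donn\'ee infinie sur un ouvert, le crit\`ere int\'egral est toujours exact (Th\'eor\`eme 4). Pour les masses de Dirac, le crit\`ere g\'en\'eral porte sur un syst\`eme diff\'erentiel reliant la masse et le rayon de la solution (Th\'eor\`eme 5).

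\head{Main results}

Let $q>1$, and let $h\ge0$ be continuous on $[0,\infty)$, with $H(t):=\int_0^th(s)\,ds>0$ for $t>0$. The equation
\begin{equation}\label{heat}
\prt_tu-\Delta u+h(t)u^q=0\quad\text{in }\R^N\times(0,\infty)
\end{equation}
has the maximal solution $U(t)=((q-1)H(t))^{-1/(q-1)}$. We suppose that $\int_0^1h(t)t^{-N(q-1)/2}dt<\infty$. Then for each $k>0$ there is a fundamental solution $u_k$ with initial value $k\delta_0$, and $u_k$ increases to a solution $u_\infty\le U$. In the terminology of \cite{SV1}, there is

\smallskip
\noindent(i) {\it complete initial blow-up} if $u_\infty=U$;

\noindent(ii) {\it single-point initial blow-up} if $u_\infty(x,t)\to0$ as $t\to0$ for each $x\ne0$.
\smallskip

Marcus and V\'eron \cite{MV} discovered (i) for $h=e^{-\sigma/t}$. Shishkov and V\'eron \cite{SV1,SV2} proved (ii) for $h=e^{-\omega(t)/t}$ when $h$ and $\omega$ are nondecreasing, $\omega(t)\ge ct^a$ on $(0,1]$ for some $a<1$, and
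\begin{equation}\label{dini}
\int_0^1\frac{\sqrt{\omega(t)}}{t}\,dt<\infty .
\end{equation}
Put
$$D(t)=\int_0^t\sqrt{\frac{\ln(e+1/H(s))}{s}}\,ds,$$
and consider the following slight strengthening of the existence condition:
\begin{equation}\label{sub}
\int_0^1h(t)\,t^{-\beta(q-1)}dt<\infty\quad\text{for some }\beta>N/2 .
\end{equation}

\begin{theorem}\label{T1}
(I) If $D(1)=\infty$ and \eqref{sub} holds, then $u_\infty=U$.

\noindent(II) If $D(1)<\infty$, the initial blow-up is single-point. If moreover \eqref{sub} holds, then for small $t$
$$cD(t)\le\sup\{|x|:u_\infty(x,t)\ge1\}\le CD(t).$$

\noindent(III) For every $q\ge1+2/N$ there is a function $h=e^{-\omega(t)/t}$, with $h$ and $\omega$ nondecreasing, such that the $u_k$ exist, $D(1)=\infty$, and the initial blow-up is single-point.
\end{theorem}

For nondecreasing $h=e^{-\omega(t)/t}$ we have $\frac t2h(\frac t2)\le H(t)\le th(t)$, so $D(1)<\infty$ is equivalent to \eqref{dini}. Condition \eqref{sub} is automatic if $q<1+2/N$ or if $\omega(t)\ge ct^a$ with $a<1$. Thus \eqref{dini} is necessary and sufficient in the setting of \cite{SV1}. By (III), it ceases to be necessary if the lower bound on $\omega$ is removed.

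Next consider
\begin{equation}\label{exp}
\prt_tu-\Delta u+h(t)e^u=0\quad\text{in }\R^N\times(0,\infty),
\end{equation}
whose maximal solution is $\tilde U=-\ln H$.

\begin{theorem}\label{T2}
Assume $\int_0^1h(t)\exp(t^{-\beta})\,dt<\infty$ for some $\beta>N/2$.

\noindent(I) If $\int_0^1\sqrt{t^{-1}\ln\ln(e^e+1/H(t))}\,dt=\infty$, then $u_\infty=\tilde U$.

\noindent(II) If this integral is finite, the initial blow-up is single-point.
\end{theorem}

For $h=\exp(-e^{\omega(t)/t})$ as in \cite{SV1}, the criterion is again \eqref{dini}.

For $m\ge1$ set $\nu=1+N(m-1)/2$ and $\alpha=N/(2\nu)$, so that $1-\alpha(m-1)=1/\nu$. The porous media equation
\begin{equation}\label{pme}
\prt_tu-\Delta u^m+h(t)u^q=0\quad\text{in }\R^N\times(0,\infty),\qquad m>1,
\end{equation}
has fundamental solutions when $\int_0^1h(t)t^{-\alpha(q-1)}dt<\infty$, which we assume.

\begin{theorem}\label{T3}
Let $h(t)=t^{(q-m)/(m-1)}/\omega(t)$ be nondecreasing, and let
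$$\theta=\frac{m-1}{2(q-1)}.$$
(I) Suppose that $q<m+2/N$, or else that $\omega$ is nondecreasing and the integral in \eqref{sub} is finite for some $\beta>\alpha$. If $\int_0^1\omega^\theta(t)\,t^{-1}dt=\infty$, then $u_\infty=U$.

\noindent(II) If $\int_0^1\omega^\theta(t)\,t^{-1}dt<\infty$, the initial blow-up is single-point, and $u_\infty(x,t)=0$ for $|x|\ge C\int_0^t\omega^\theta(s)\,s^{-1}ds$.
\end{theorem}

In \cite{SV1,SV2} single-point blow-up is obtained with the smaller exponent $(m^2-1)/[(N(m-1)+2(m+1))(q-1)]$, and complete blow-up when $\omega$ is bounded below. Theorem \ref{T3} closes this gap.

The three equations are treated together in the form
\begin{equation}\label{gen}
\prt_tu-\Delta u^m+u\,g(t,u)=0\quad\text{in }\R^N\times(0,\infty),\qquad m\ge1 .
\end{equation}
Here $g\ge0$ is continuous on $[0,\infty)^2$ and, for some $q>1$,
\begin{equation}\label{H}
g(t,\eta u)\le\eta^{q-1}g(t,u)\qquad(0\le\eta\le1).
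\end{equation}
Let $V_A$ solve $V'+Vg(t,V)=0$, $V(0)=A$. We assume that $U:=\lim_{A\to\infty}V_A$ is finite for $t>0$. For a nonincreasing function $W\ge0$ define
$$R[W](t)=\int_0^t\sqrt{\frac{\Pi(W(s))}{s}}\,ds,\qquad
\Pi(u)=\begin{cases}\ln(e+u)&\text{if }m=1,\\ u^{m-1}&\text{if }m>1.\end{cases}$$
For a nonempty open set $\Omega$, let $u_\Omega$ be the limit, as $k\to\infty$, of the solutions with data $k\chi_\Omega$. For these data the integral test needs no further hypothesis.

\begin{theorem}\label{T4}
(I) If $R[U](1)=\infty$, then $u_\Omega=U$.

\noindent(II) If $R[U](1)<\infty$, then $u_\Omega(x,t)\to0$ as $t\to0$ for each $x\notin\overline\Omega$.
\end{theorem}

By Theorem \ref{T1}(III), this test can fail for Dirac masses. To state the exact criterion, assume only the existence condition for the $u_k$:
\begin{equation}\label{F}
\int_0^1g(t,kt^{-\alpha})\,dt<\infty\qquad\forall k>0 .
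\end{equation}
Call an absolutely continuous function $M:[0,1]\to[0,\infty)$ with $M(0)>0$ {\it admissible} if
\begin{equation}\label{adm}
M'+M\,g(t,Mr^{-N})\le0\quad\text{a.e.},\qquad\text{where } r^\nu=R[M].
\end{equation}
One should think of $M$ as a mass spread over a ball of radius $r$. Let $r^*(t)$ be the supremum of $r(t)$ over all admissible $M$.

\begin{theorem}\label{T5}
Assume \eqref{F}. (I) If $r^*(1)=\infty$, then $u_\infty=U$.

\noindent(II) If $r^*(1)<\infty$, the initial blow-up is single-point.
\end{theorem}

The necessity of Dini conditions has been proved, for suitably regular $\omega$, in problems where the potential depends on $x$: see Marcus and Shishkov \cite{MS1,MS2} and Shishkov \cite{Sh}. It is remarked in \cite{MS1} that the method there applies also to \eqref{heat}. Theorem \ref{T1}(I) was therefore expected for regular $\omega$, and we claim no priority for that special case. To our knowledge the criteria for arbitrary $h$, the example in Theorem \ref{T1}(III) and the exponent $\theta$ are new. The idea of descending through a sequence of levels and summing the displacements is taken from \cite{SV1,SV2} and, for lower bounds, from \cite{MS1}. We use it with explicit barriers and without energy estimates.

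\bigskip\noindent{\it Proofs.} Solutions of \eqref{gen} are nonnegative weak solutions. We use their standard theory for bounded data: existence, uniqueness, continuity, and comparison in $\R^N$ and in cylinders (see \cite{DB,K,V}). We call $\prt_tZ=\Delta Z^m$ the {\it free equation}. Its solutions satisfy \cite{V}
\begin{equation}\label{smooth}
\|Z(\cdot,\sigma)\|_\infty\le C\|Z(\cdot,0)\|_1^{1/\nu}\sigma^{-\alpha}.
\end{equation}
In the lemmas, $c$ and $C$ are positive constants depending only on $N,m,q$. We begin with three remarks.

(a) Let $Z$ be a free solution, let $\gamma(t)\ge0$ be integrable, and set
\begin{equation}\label{dev}
\underline u(x,t)=\vartheta(t)Z(x,\sigma(t)),\qquad\vartheta'=-\gamma\vartheta,\quad\sigma'=\vartheta^{m-1}.
\end{equation}
Then $\prt_t\underline u-\Delta\underline u^m+\gamma\underline u=0$. So $\underline u$ is a subsolution of \eqref{gen} provided $g(t,\underline u)\le\gamma(t)$.

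(b) Let $E_k$ be the free solution with data $k\delta_0$. The fundamental solution $u_k\le E_k$ is the decreasing limit, as $s\to0$, of the solutions of \eqref{gen} equal to $E_k$ at time $s$. It is radial and nonincreasing in $|x|$. We may compare it with \eqref{dev} for $Z=E_k$, by starting from $\vartheta(s)=1$, $\sigma(s)=s$ and letting $s\to0$. The choice $\gamma=g(t,C_kt^{-\alpha})$ and \eqref{F} show that $\int u_k(x,t)\,dx\to k$ as $t\to0$.

If $V\ge U$ solves $V'+Vg(t,V)=0$ on $[s,\infty)$, then $U^{1-q}-V^{1-q}$ is nonincreasing by \eqref{H}. Hence $V^{1-q}(t)\ge U^{1-q}(t)-U^{1-q}(s)$. Since $U(0+)=\infty$, letting $s\to0$ gives $u_k\le U$.

(c) Suppose that $\pi_{j+1}\ge\frac32\pi_j>0$ and that $\Pi(W)\ge\pi_j$ on $(0,T_j)\subset(0,t)$. Then $\sum_j\sqrt{\pi_j}\,\chi_{(0,T_j)}\le C\sqrt{\Pi(W)}$. Integrating against $ds/\sqrt s$, we get
\begin{equation}\label{cake}
\sum_j\sqrt{\pi_jT_j}\le C\,R[W](t).
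\end{equation}

\medskip
We treat complete blow-up first. Define levels $\mu_j\ge1$, $j\ge0$, by
$$\mu_{j+1}=\mu_j^2\ \text{ if }m=1,\qquad\mu_{j+1}=\Lambda\mu_j\ \text{ if }m>1,$$
and put $\Pi_j=\Pi(\mu_j)$. The constants $\mu_0$ and $\Lambda$ depend only on $N,m$. They are taken large enough for the next lemma and for $\Pi_{j+1}\ge\frac32\Pi_j$. The lemma says that a solution gains radius at the cost of one level of mass.

\begin{lemma}\label{L1}
There are constants $c_0,C_0>0$ with the following property. Let $j\ge1$, $0\le t'<t''$ and $\varrho\ge0$. Let $u$ be a solution, bounded for $t\ge t'$, with $u(\cdot,t')\ge\mu_j\varrho^{-N}\chi_{B_\varrho}$. If $\varrho=0$, assume instead that $t'=0$ and $u=u_k$ with $k=|B_1|\mu_j$. Put $b(s)=(\mu_j^{m-1}(s-t'))^{1/(2\nu)}$ and suppose that
\begin{equation}\label{budget}
\int_{t'}^{t''}g\big(s,C_0\mu_j(\varrho+b(s))^{-N}\big)\,ds\le1 .
\end{equation}
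Then $u(\cdot,t'')\ge\mu_{j-1}\tilde\varrho^{-N}$ in $B_{\tilde\varrho}$, where $\tilde\varrho^{\,\nu}=\varrho^\nu+c_0\sqrt{\Pi_j(t''-t')}$.
\end{lemma}

\begin{proof}
Write $\mu=\mu_j$ and $\tau=t''-t'$. Let $Z$ be the free solution with data $\mu\varrho^{-N}\chi_{B_\varrho}$, or $Z=E_k$ if $\varrho=0$. In \eqref{dev} let $\gamma$ be the integrand of \eqref{budget}, with $\vartheta(t')=1$ and $\sigma(t')=0$. Then $e^{-1}\le\vartheta\le1$ and $\sigma(s)\ge e^{1-m}(s-t')$. By the maximum principle and \eqref{smooth},
$$\underline u(\cdot,s)\le C\mu\min\{\varrho^{-N},b(s)^{-N}\}\le C_0\mu(\varrho+b(s))^{-N},$$
which fixes $C_0$. So $\underline u$ is a subsolution, and
$$u(\cdot,t'')\ge e^{-1}Z(\cdot,\sigma)\quad\text{for some }\sigma\in[e^{1-m}\tau,\tau].$$

Let $m=1$. Take $c_0=1/2$ and $d=\frac12\sqrt{\Pi_j\tau}$. Then $\tilde\varrho=\varrho+d$, and $d\ge\sqrt\tau$ if $\mu_0\ge e^4$. If $|x|<\tilde\varrho$, then $B_\varrho$ contains a ball of radius $\min\{\varrho,\sqrt\tau\}$ whose points are within $d+2\sqrt\tau$ of $x$. The heat kernel formula gives, also when $\varrho=0$,
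$$Z(x,\tau)\ge c\mu\max\{\varrho,\sqrt\tau\}^{-N}e^{-(d+2\sqrt\tau)^2/4\tau}\ge c\mu\,e^{-\Pi_j/8}\,\tilde\varrho^{-N}.$$
For $\mu_0$ large this is at least $e\sqrt\mu\,\tilde\varrho^{-N}$, as required.

Let $m>1$. Put $a=\mu\varrho^{-N}$ and $\kappa=4m\nu/(m-1)>4$. For any ball $B_d(y)\subset B_\varrho$, comparison with a Barenblatt solution gives
\begin{equation}\label{bar}
Z(x,\sigma)\ge a\zeta^{-\alpha}\Big(1-\frac{|x-y|^2}{d^2\zeta^{1/\nu}}\Big)_+^{1/(m-1)},\qquad\zeta=1+\frac{\kappa a^{m-1}\sigma}{d^2}.
\end{equation}
Set $X=\sqrt{\mu^{m-1}\sigma}$, and fix $c_1\in(0,\frac12]$ with $1+2c_1\le(1+\kappa)^{1/(2\nu)}$. We claim that
\begin{equation}\label{claim}
Z(x,\sigma)\ge c\mu(\varrho^\nu+X)^{-N/\nu}\qquad\text{if }|x|^\nu<\varrho^\nu+c_1X .
\end{equation}
If $X\le\varrho^\nu$, take $d=X\varrho^{1-\nu}\le\varrho$. Then $\zeta=1+\kappa$, so $Z(\cdot,\sigma)\ge ca$ in $B_{(1+c_1)d}(y)$ whenever $|y|\le\varrho-d$. These balls cover $B_{\varrho+c_1d}$, and $(\varrho+c_1d)^\nu\ge\varrho^\nu+c_1X$.

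If $X>\varrho^\nu$, take $d=\varrho$ and $y=0$. Then \eqref{bar} reads
$$Z(x,\sigma)\ge\mu\varrho_1^{-N}(1-|x|^2/\varrho_1^2)_+^{1/(m-1)},\qquad\varrho_1^{2\nu}=\varrho^{2\nu}+\kappa X^2 .$$
This also holds for $\varrho=0$, because the right side is then a source solution of mass at most $k$. Since $\varrho^\nu+c_1X\le\frac34\varrho_1^\nu\le CX$, we obtain \eqref{claim} again.

The lemma follows from \eqref{claim} with $c_0=c_1e^{(1-m)/2}$ and $\Lambda$ large.
\end{proof}

To include Theorem \ref{T4}, fix $r_0\ge0$. Call $M$ {\it $r_0$-admissible} if it is as above, except that $r^\nu=r_0^\nu+R[M]$ in \eqref{adm}. By an {\it approximant} we mean one of the $u_k$ if $r_0=0$, and a solution with data $k\chi_{B_{r_0}}$ if $r_0>0$.

\begin{lemma}\label{L2}
There are integers $\ell,j_0\ge1$, depending only on $N,m,q$, with the following property. Let $M$ be $r_0$-admissible and $0<t\le1$. Put (with $\sup\emptyset=0$)
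$$t_j=\sup\{s\in[0,t]:M(s)>\mu_{j+\ell}\},\qquad
\varrho_j^\nu=r_0^\nu+c_0\sum_{i\ge j}\sqrt{\Pi_i(t_i-t_{i+1})}.$$
Then for $j\ge j_0$,
\begin{equation}\label{rad}
r(t)^\nu\le C\Big(\varrho_j^\nu+\sqrt{\Pi_j(t-t_j)}\Big).
\end{equation}
If also $t_j>0$, some approximant satisfies $u(\cdot,t_j)\ge\mu_{j-1}\varrho_j^{-N}$ in $B_{\varrho_j}$.
\end{lemma}

\begin{proof}
Let $L=\sup_i(\Pi_{i+\ell+1}/\Pi_i)^{1/2}$. We have $M\le\mu_{i+\ell+1}$ on $(t_{i+1},t]$, and $\int_{s'}^{s''}s^{-1/2}ds\le2\sqrt{s''-s'}$. Hence
\begin{equation}\label{rs}
r(s)^\nu\le CL\Big(\varrho_{j+1}^\nu+\sqrt{\Pi_j(s-t_{j+1})}\Big)\qquad(t_{j+1}\le s\le t),
\end{equation}
with $C$ independent of $\ell$. Once $\ell$ is fixed, this gives \eqref{rad}.

Suppose $t_{j+1}<t_j$. We check \eqref{budget} for $t'=t_{j+1}$, $t''=t_j$ and $\varrho=\varrho_{j+1}$. Note that $\Pi_j\mu_j^{1-m}\ge1$ and $\Pi_j(s-t')=\Pi_j\mu_j^{1-m}b(s)^{2\nu}$. On $[t',t'']$ we have $\mu_{j+\ell}\le M\le\mu_{j+\ell+1}$, so \eqref{rs} yields
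$$C_0\mu_j(\varrho+b)^{-N}\le\eta_jMr^{-N},\qquad\eta_j=C\frac{\mu_j}{\mu_{j+\ell}}\big(L^2\Pi_j\mu_j^{1-m}\big)^\alpha .$$
If $\eta_j\le1$, then by \eqref{H} and \eqref{adm} the integral in \eqref{budget} is at most
$$\eta_j^{q-1}\int_{t'}^{t''}\frac{-M'}{M}\,ds\le\eta_j^{q-1}\ln\frac{\mu_{j+\ell+1}}{\mu_{j+\ell}} .$$
If $m>1$, then $\eta_j\le C\Lambda^{-\ell/\nu}$ and the logarithm is $\ln\Lambda$; we take $j_0=1$ and $\ell$ large. If $m=1$, we take $\ell=1$. Then $\eta_j\le C\Pi_j^{N/2}/\mu_j$ and the logarithm is $2\ln\mu_j$; we take $j_0$ large. In both cases $\eta_j\le1$ and \eqref{budget} holds for $j\ge j_0$.

Let $J$ be the largest index with $t_J>0$, so that $t_{J+1}=0$ and $\varrho_{J+1}=r_0$. Take the approximant with data $\mu_Jr_0^{-N}\chi_{B_{r_0}}$, or $|B_1|\mu_J\delta_0$ if $r_0=0$. Apply Lemma \ref{L1} successively for $j=J,J-1,\dots,j_0$. When $t_j=t_{j+1}$ we have $\varrho_j=\varrho_{j+1}$, and that step is trivial.
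\end{proof}

\begin{lemma}\label{L3}
If $r(1)$ is unbounded over the $r_0$-admissible functions, then the limit $w$ of the approximants equals $U$.
\end{lemma}

\begin{proof}
The function $R[M](t)/\sqrt t=\int_0^1\sqrt{\Pi(M(ts))/s}\,ds$ is nonincreasing. So $r(t)$ is unbounded for each $t\in(0,1]$.

Fix $A>0$ and an integer $n>r_0$, and use Lemma \ref{L2} with $t=1/n$. Since $\alpha(m-1)<1$, there is $j_1\ge j_0$ such that
$$\mu_{j-1}\big(n^\nu+c_0\sqrt{\Pi_j}\big)^{-N/\nu}\ge A\qquad\forall j\ge j_1 .$$
By \eqref{rad} we can choose $M$ with $\varrho_{j_1}\ge n$. Let $j\ge j_1$ be the largest index with $\varrho_j\ge n$. Then $t_j>0$ and $\varrho_j^\nu\le n^\nu+c_0\sqrt{\Pi_j}$. Thus some approximant is at least $A$ in $B_n$ at a time $s_n\le1/n$.

Let $Z_n$ be the free solution with data $V_A(s_n)\chi_{B_n}$. Use \eqref{dev} from time $s_n$ with $\gamma=g(t,V_A)$ and $\vartheta=V_A/V_A(s_n)$. As $\underline u\le V_A$, it is a subsolution, so
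$$w(x,t)\ge\frac{V_A(t)}{V_A(s_n)}Z_n(x,\sigma_n(t))\quad\text{for }t>s_n,\qquad0\le\sigma_n(t)\le t .$$
By the heat kernel formula, or by \eqref{bar} with $d=n$, we have $Z_n\to A$ locally uniformly in $\R^N\times[0,\infty)$. Hence $w\ge V_A$ for every $A$, and $w=U$.
\end{proof}

Single-point blow-up rests on a local estimate for the free equation.

\begin{lemma}\label{L4}
There is $C_1=C_1(N,m)$ with the following property. Let $w\ge0$ be a subsolution of the free equation, continuous in $\overline B_d(y)\times[0,t]$ and vanishing at time $0$. Suppose that $w(x,s)\le W(s)$ with $W$ nonincreasing, and that $d\ge C_1R[W](t)$. Then
$$w(y,t)=0\ \text{ if }m>1,\qquad w(y,t)\le C_1t/d^2<1\ \text{ if }m=1.$$
\end{lemma}

\begin{proof}
If $m=1$, put $P(w)=\ln(1+w)$ and $\phi(p)=1$. If $m>1$, put $P(w)=\frac m{m-1}w^{m-1}$ and $\phi(p)=(m-1)p$. For a smooth $p>0$, the function $P^{-1}(p)$ is a free supersolution when $\prt_sp\ge\phi(p)\Delta p+|\nabla p|^2$.

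Let $\pi>0$, with $\pi\ge1$ if $m=1$, and let $\Gamma=6Nm+4$. For $B_\xi(z)\subset B_d(y)$ we claim that
\begin{equation}\label{loc}
P(w)\le\pi\text{ in }B_\xi(z)\times(0,t]\ \Longrightarrow\ P(w(z,s))\le\Gamma\pi^2s/\xi^2\text{ for }s\le t .
\end{equation}
Only $s\le\xi^2/(\Gamma\pi)$ needs proof. In this range, for $0<\eta\le\pi$, the function
$$p=\eta+\pi|x-z|^2/\xi^2+\Gamma\pi^2s/\xi^2$$
is at most $3\pi$ in $B_\xi(z)$. So $\phi(p)\le3m\pi$ and $\phi(p)\Delta p+|\nabla p|^2\le\Gamma\pi^2/\xi^2=\prt_sp$. Also $p\ge P(w)$ on the parabolic boundary. Comparing and letting $\eta\to0$ proves \eqref{loc}.

Let $j$ range over the nonnegative integers if $m=1$, and over $\mathbb Z$ if $m>1$. Put
$$T_j=\sup\{s\in(0,t]:P(W(s))>2^j\},\qquad\xi_j=\sqrt{\Gamma2^{j+2}T_j}.$$
Since $P\le C\Pi$, \eqref{cake} gives $\sum_j\xi_j\le CR[W](t)\le d/2$ for $C_1$ large.

If $P(w)\le2^{j+1}$ in $B_\rho(y)\times(0,t]$, then $P(w)\le2^j$ in $B_{\rho-\xi_j}(y)\times(0,t]$. This follows from \eqref{loc} for $s\le T_j$, and from $w\le W$ for $s>T_j$. As $w$ is bounded, we may start from a large $j$ with $\rho=d$ and descend. We find $P(w)\le2^j$ in $B_{d/2}(y)\times(0,t]$ for every $j$ in the range.

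If $m>1$, this means $w=0$ there. If $m=1$, apply \eqref{loc} with $\pi=1$ and $\xi=d/2$. It gives $\ln(1+w(y,t))\le4\Gamma t/d^2$, and the conclusion follows because $d\ge C_1R[W](t)\ge2C_1\sqrt t$.
\end{proof}

\run{Proof of Theorem \ref{T4}}
(I) After a translation, $B_{r_0}\subset\Omega$ for some $r_0>0$. The function $M=r_0^NV_A$ is $r_0$-admissible, since $Mr^{-N}\le V_A$. By monotone convergence $R[M](1)\to\infty$ as $A\to\infty$. Lemma \ref{L3} gives $U=u_{B_{r_0}}\le u_\Omega\le U$.

(II) Apply Lemma \ref{L4} to the solution with data $k\chi_\Omega$, taking $y=x$, $W=U$ and $d=\frac12\operatorname{dist}(x,\Omega)$. The bound is independent of $k$, and $R[U](t)\to0$ as $t\to0$. \qed

\medskip
Since $u_k\le\min\{E_k,U\}$, the same argument applies to $u_k$ and gives
\begin{equation}\label{upper}
|x|\ge2C_1R[U](t)\ \Longrightarrow\ 
\begin{cases}u_\infty(x,t)=0&\text{if }m>1,\\ u_\infty(x,t)\le4C_1t/|x|^2<1&\text{if }m=1.\end{cases}
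\end{equation}

\run{Proof of Theorem \ref{T5}}
Part (I) is Lemma \ref{L3} with $r_0=0$. For (II), fix $k>2N$ and let $\mathcal M(t)=\int u_k(x,t)\,dx$. Thus $\mathcal M(0)=k$ and $\mathcal M'=-\int u_k\,g(t,u_k)\,dx$. We show that a modification of $\mathcal M$ is admissible.

If $m>1$, radial monotonicity gives $u_k(x,s)\le C\mathcal M(s)|x|^{-N}$. Apply Lemma \ref{L4} in $B_{|y|/2}(y)$ with $W=C\mathcal M|y|^{-N}$, for which $R[W]=C|y|^{1-\nu}R[\mathcal M]$. We get
\begin{equation}\label{t1}
u_k(y,t)=0\qquad\text{if }|y|^\nu\ge CR[\mathcal M](t).
\end{equation}
If $m=1$, the function $w(z,t)=\int_{x_1>z}u_k(x,t)\,dx$ is a subsolution of the one-dimensional heat equation. It is at most $\mathcal M(t)$, and it vanishes continuously at $t=0$ for $z>0$. Lemma \ref{L4} gives
\begin{equation}\label{t2}
\int_{x_1>z}u_k(x,t)\,dx\le\min\{1,Ct/z^2\}\qquad\text{if }z\ge CR[\mathcal M](t).
\end{equation}

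Put $\mathcal N=\mathcal M$ if $m>1$, and $\mathcal N=(\mathcal M-2N)_+$ if $m=1$. By \eqref{t1} and \eqref{t2}, a cube $Q$ of side $CR[\mathcal M](t)^{1/\nu}$ carries mass at least $\mathcal N(t)$. So the set where $u_k\ge\mathcal N/(2|Q|)$ carries mass at least $\mathcal N/2$. Therefore
$$-\mathcal N'\ge\tfrac12\,\mathcal N\,g\big(t,c\,\mathcal N R[\mathcal M]^{-N/\nu}\big)\quad\text{a.e.}$$
Let $M=\mathcal N/\lambda$ with $\lambda\ge e$. Then $R[\mathcal M]\le\Theta R[M]$, where $\Theta=\lambda^{(m-1)/2}$ if $m>1$ and $\Theta=C\sqrt{\ln\lambda}$ if $m=1$. The second argument of $g$ above is thus at least $\eta Mr^{-N}$, where $r^\nu=R[M]$ and $\eta=c\lambda\Theta^{-N/\nu}$. Since $\eta\to\infty$ with $\lambda$, we can fix $\lambda$, independently of $k$, so that $\eta^{q-1}\ge2$. By \eqref{H}, $M$ is then admissible. Consequently
\begin{equation}\label{mass}
R[\mathcal M](t)\le C\,r^*(t)^\nu\qquad(0<t\le1),
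\end{equation}
uniformly in $k$.

Next, $r^*(t)\to0$ as $t\to0$. Indeed, the maximum $M_1\vee M_2$ of two admissible functions is admissible, because $R$ and $g(t,\cdot)$ are monotone. Given $\varepsilon>0$, choose an admissible $M_0$ with $R[M_0](1)\ge r^*(1)^\nu-\varepsilon$. The difference $R[M\vee M_0]-R[M_0]$ is nondecreasing in $t$, so for every admissible $M$,
$$R[M](t)\le R[M\vee M_0](t)\le R[M_0](t)+\varepsilon .$$
Hence $\limsup_{t\to0}r^*(t)^\nu\le\varepsilon$.

Finally, insert \eqref{mass} in \eqref{t1} or \eqref{t2} and let $k\to\infty$. Since $u_\infty$ is radially nonincreasing, $u_\infty(x,t)\to0$ as $t\to0$ for each $x\ne0$. \qed

\run{Proof of Theorem \ref{T1}(I), (II) and of Theorem \ref{T2}}
Consider \eqref{gen} with $m=1$. If $R[U](1)<\infty$, then \eqref{upper} gives single-point blow-up and the upper bound $2C_1R[U](t)$ for the radius of $\{u_\infty(\cdot,t)\ge1\}$.

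Now suppose that $\int_0^1g(t,t^{-\beta})\,dt<\infty$ for some $\beta>N/2$, which implies \eqref{F}. Put $\varepsilon=1-N/(2\beta)$ and
$$M(t)=\varepsilon^{1/(q-1)}\,V_A(t)^\varepsilon\exp\Big(-\int_0^tg(s,s^{-\beta})\,ds\Big).$$
Since $r\ge\sqrt t$, we have $r^{-N}\le(t^{-\beta})^{1-\varepsilon}$, and so $Mr^{-N}\le\varepsilon^{1/(q-1)}\max\{V_A,t^{-\beta}\}$. By \eqref{H},
$$g(t,Mr^{-N})\le\varepsilon g(t,V_A)+\varepsilon g(t,t^{-\beta})\le-M'/M .$$
Thus $M$ is admissible. Moreover $cR[V_A]\le r\le CR[U]$, with constants independent of $A$. If $R[U](1)=\infty$, Theorem \ref{T5} gives $u_\infty=U$.

If $R[U](1)<\infty$, take $t$ small, and then $A$ so large that $M(t)>\mu_{j_0+\ell}$ and $R[V_A](t)\ge\frac12R[U](t)$. In Lemma \ref{L2} we have $t_{j_0}=t$. By \eqref{rad} and \eqref{cake},
$$cR[U](t)\le\varrho_{j_0}\le CR[U](t)\le1 .$$
So $u_\infty(\cdot,t)\ge1$ in $B_{\varrho_{j_0}}$, which is the lower bound for the radius.

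For \eqref{heat}, take $g=h(t)u^{q-1}$. Then $R[U]$ is comparable to $D$, and the assumption on $g$ is \eqref{sub}.

For \eqref{exp}, put $v=(1+H)(u+\ln(1+H))$ and $G(z)=e^z-1-z$. Then
$$\prt_tv-\Delta v+h\,G\big(v/(1+H)\big)=0,$$
with the same initial data. This is \eqref{gen} with $g(t,v)\le h(t)e^v$. Condition \eqref{H} holds with $q=2$, because $G(z)/z^2$ increases on $(0,\infty)$. The solution $\tilde U$ becomes $U=(1+H)\ln(1+1/H)$, and $\Pi(U)$ is comparable to $\ln\ln(e^e+1/H)$ on $(0,1]$. Theorem \ref{T2} follows. \qed

\run{Proof of Theorem \ref{T3}}
(I) Let $K(t)=\int_0^th(s)s^{-\alpha(q-1)}ds$. For $A>0$ define
\begin{gather*}
z=\big(A^{1-q}+(q-1)K\big)^{-1/(q-1)},\qquad a=t^{-\alpha}z,\\
r(t)=\frac1\nu\int_0^t\sqrt{a^{m-1}/s}\,ds,\qquad M=ar^N .
\end{gather*}
Then $(r^\nu)'=\sqrt{M^{m-1}/t}$ and $0<M(0+)<\infty$. Since $r'=\nu^{-1}t^{1/(2\nu)-1}z^{(m-1)/2}$ and $z$ is nonincreasing, $r\ge2\nu t\,r'$. Hence
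$$\frac{M'}M=\frac{z'}z-\frac\alpha t+\frac{Nr'}r\le\frac{z'}z=-h\,a^{q-1},$$
and $M$ is admissible. Put $p=(q-1)(\frac1{m-1}-\alpha)>0$. Letting $A\to\infty$, we get
\begin{equation}\label{K}
r^*(1)\ge c\int_0^1\big(t^{-p}K(t)\big)^{-\theta}\frac{dt}t,\qquad\text{where }K(t)=\int_0^t\frac{s^{p-1}}{\omega(s)}\,ds .
\end{equation}

If $q<m+2/N$, then $\alpha(q-1)<1$, and the monotonicity of $h$ gives $K(t)\le Ct^p/\omega(t)$. In the other case, fix $n\ge1$ with $n(\beta-\alpha)(q-1)\ge p$ and split the integral at $t^n$. For $t\le1$,
$$K(t)\le Ct^{n(\beta-\alpha)(q-1)}+\frac{t^p}{p\,\omega(t^n)}\le\frac{Ct^p}{\omega(t^n)} .$$
As $\int_0^1\omega^\theta(t^n)\,t^{-1}dt=n^{-1}\int_0^1\omega^\theta(t)\,t^{-1}dt$, \eqref{K} gives $r^*(1)=\infty$ in both cases. Theorem \ref{T5} applies.

(II) From $H(s)\ge\frac s2h(\frac s2)$ we get $\sqrt{U^{m-1}(s)/s}\le C\omega^\theta(s/2)/s$. The result follows from \eqref{upper}. \qed

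\run{Proof of Theorem \ref{T1}(III)}
Let $\lambda=N(q-1)/2\ge1$. We construct sequences $t_n$ and $h_n$, and write $\omega_n=t_n\ln(1/h_n)$. Start from $t_1=1$ and $h_1=e^{-\lambda}$. Given $t_n$ and $h_n$, set
$$h_{n+1}=2^{-n}\Big(\int_{t_{n+1}}^{t_n}t^{-\lambda}dt\Big)^{-1}.$$
As $t_{n+1}\to0$, both $h_{n+1}$ and $\omega_{n+1}$ tend to $0$. So we can choose $t_{n+1}\le t_n/4$ such that
$$h_{n+1}\le h_n,\qquad\omega_{n+1}\le\omega_n,\qquad\sqrt{\omega_n}\,\ln\frac{\ln(1/h_{n+1})}{\ln(1/h_n)}\ge1 .$$
Define $h(0)=0$, $h=h_1$ on $[1,\infty)$, and
$$h(t)=\max\{h_{n+1},e^{-\omega_n/t}\}\quad\text{on }[t_{n+1},t_n].$$
On this interval $\omega(t)=t\ln(1/h(t))=\min\{t\ln(1/h_{n+1}),\omega_n\}$. Thus $h$ and $\omega$ are continuous and nondecreasing. We have $\omega=\omega_n$ on $[\omega_n/\ln(1/h_{n+1}),t_n]\subset[t_{n+1},t_n]$, and each of these intervals contributes at least $1$ to the integral in \eqref{dini}. Hence $D(1)=\infty$.

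Since $h_n\le e^{-\lambda}$, the function $t^{-\lambda}e^{-\omega_n/t}$ increases on $(0,t_n]$. Also $h_{n+1}t_{n+1}^{1-\lambda}\le2^{\lambda-n}$. Therefore
\begin{equation}\label{block}
2^{-n}\le\int_{t_{n+1}}^{t_n}h(t)t^{-\lambda}dt\le2^{-n}+h_nt_n^{1-\lambda}\le C2^{-n},
\end{equation}
and the $u_k$ exist.

Let $M$ be admissible. Since $M$ is bounded, $B=\max_{n\ge1}\Pi(M(t_n))/n$ is attained, and $B\ge1$. We have $\Pi(M)\le B(i+1)$ on $[t_{i+1},t_i]$. So for every $n$ and every $s\in[t_{n+1},t_n]$,
\begin{equation}\label{rB}
r(s)\le2\sqrt{B(n+1)s}+2\sum_{i>n}\sqrt{B(i+1)t_i}\le C\sqrt{Bns},
\end{equation}
because $t_i\le4^{n+1-i}s$ for $i>n$. Integrate the inequality $M'\le-hM^qr^{-2\lambda}$ over $[t_{n+1},t_n]$. By \eqref{block} and \eqref{rB},
$$M(t_n)^{q-1}\le C2^n(Bn)^\lambda .$$
At an index $n$ where $B$ is attained, this gives $Bn\le C(n+\ln(Bn))$. So $B\le C$, with $C$ independent of $M$. Now \eqref{rB} shows that $r^*(1)<\infty$, and by Theorem \ref{T5} the initial blow-up is single-point. \qed

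\end{document}
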